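\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assA}{Assumption A}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\fH{\mathfrak{H}}
\def\sG{\mathsf{G}}
\def\sS{\mathsf{S}}
\def\sU{\mathsf{U}}
\def\hV{\widehat V}
\def\ve{\varepsilon}

\begin{document}

\title{Exact high-moment asymptotics of the stochastic wave equation\\
with noise white in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the wave equation in dimension $d\le 3$ with a multiplicative Gaussian
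noise which is white in time and whose spatial covariance is homogeneous of degree
$-\alpha$. For all $0<\alpha<2\wedge d$, we prove that
$p^{-(4-\alpha)/(3-\alpha)}\log\E|u(t,x)|^p$ converges as $p\to\infty$, and we express
the limit through a deterministic control problem. We solve this problem for the
Riesz kernel with $\alpha\le1$ in dimensions two and three. The answer is the
variational constant that Balan, Chen and Chen found for time-independent noise. The
reason is a sharp inequality: in this range, no time-dependent potential makes waves
grow at a faster exponential rate than the best static potential of the same
mean-square size. We deduce the exact logarithmic upper tail of the solution and, for
Riesz kernels, the almost sure growth of its spatial maximum.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the hyperbolic Anderson model
\begin{equation}\label{E:SWE}
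\begin{cases}
\dfrac{\partial^2u}{\partial t^2}(t,x)=\Delta u(t,x)+\sqrt\theta\,u(t,x)\dot W(t,x),
 & t>0,\ x\in\R^d,\\[2mm]
u(0,x)=1,\qquad \dfrac{\partial u}{\partial t}(0,x)=0,
\end{cases}
\end{equation}
where $d\le3$, $\theta>0$, and $\dot W$ is a centered Gaussian noise with
\[
\E[\dot W(t,x)\dot W(s,y)]=\delta_0(t-s)\,\gamma(x-y).
\]
The equation is understood in the It\^o sense of Dalang \cite{D99}. We want to find
the exact exponential size of the high moments of $u$, and with it the height of the
tall peaks of $u$.

\medskip
The study of intermittency for \eqref{E:SWE} goes back to Dalang and Mueller
\cite{DM09}, who found the order of growth of the even moments for $d=3$ and bounded
$\gamma$. Hu and Wang \cite{HW24} proved two-sided bounds of matching order for
covariances of Riesz type. Exact rates were obtained for the second moment, which
satisfies a closed equation; see Chen and Dalang \cite{CD15} and Balan and Song
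\cite{BS19}. Spatial maxima in dimension one were studied in \cite{CJKS}. For the heat
equation, X.~Chen \cite{XC16} determined both the high-moment and the spatial
asymptotics exactly, using the Feynman--Kac formula.

For the wave equation, Balan, Chen and Chen \cite{BCC} obtained exact asymptotics of
all moments of order $p\ge2$ when the noise does not depend on time, and they named
time-dependent noise as the next goal. Their theorem has since been carried over to the
Stratonovich solution \cite{CH} and to rough spatial noise \cite{WXZ}. For noise with
long-range correlation in time, Balan, Chen and Wang \cite{BCW1,BCW2} recently settled
the Skorohod case in dimension one, and L.~Chen \cite{LC26} treated the Stratonovich
case. Long-range correlation makes the relevant realizations of the noise vary slowly
in time, so that one can freeze them and apply spectral theory. This is not possible
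when the noise is white in time, since rapid changes then carry no extra cost.

\medskip
We use the class of covariances of \cite{BCC}, with the restriction $\alpha<2$, which
is Dalang's condition.

\begin{assA}
We have $0<\alpha<2\wedge d$ and $\gamma=K*K\in L^1_{\rm loc}(\R^d)$, where $K\ge0$ is
even, is not almost everywhere zero, and satisfies $K(cx)=c^{-(d+\alpha)/2}K(x)$ for
all $c>0$.
\end{assA}

\begin{example}
Assumption A implies $\gamma(cx)=c^{-\alpha}\gamma(x)$. It holds for the \emph{Riesz
kernel} $\gamma(x)=|x|^{-\alpha}$, with $K$ a multiple of $|x|^{-(d+\alpha)/2}$. It also
holds for the fractional noise $\gamma(x)=\prod_i|x_i|^{-\alpha_i}$, where
$\alpha_i\in(0,1)$ and $\alpha=\sum_i\alpha_i<2$.
\end{example}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of
$L^2(\R^d)$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Let
$\cF_d=\{g\in H^1(\R^d):\|g\|=1\}$. As in \cite{BCC}, put
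\[
\cM=\sup_{g\in\cF_d}\Big\{\langle g^2*\gamma,g^2\rangle^{1/2}-\frac12\|\nabla g\|^2\Big\},
\qquad \rho=2^{-\alpha/2}\cM^{(4-\alpha)/2},\qquad \beta=\frac{4-\alpha}{3-\alpha},
\]
and let
\begin{equation}\label{E:L0}
\Lambda_0=\sup_{v>0}\Big\{(\rho v^2)^{\frac1{4-\alpha}}-\frac{v^2}2\Big\}
=\frac{3-\alpha}{4-\alpha}\Big(\frac{2\rho}{4-\alpha}\Big)^{\frac1{3-\alpha}}.
\end{equation}
For time-independent noise, the main theorem of \cite{BCC} gives
$p^{-\beta}\log\E|u(t,x)|^p\to\Lambda_0\theta^{\beta-1}t^\beta$ as $p\to\infty$.

For $a\in L^2(\R^d)$, let $V_a=K*a$. A \emph{control} is a function
$a\in L^2([0,T];L^2(\R^d))$, and we set $A_t(a)=\int_0^t\|a(s)\|^2ds$. Let $U^a$ solve
\eqref{E:SWE} with the deterministic potential $V_{a(t)}(x)$ in place of
$\sqrt\theta\dot W(t,x)$, and define
\begin{equation}\label{E:U}
\sU(T)=\sup_{a\ge0}\,e^{-A_T(a)/2}\,U^a(T,0).
\end{equation}

We can now state the results.

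\begin{theorem}\label{T:Main}
(i) Under Assumption A, the limit $\Lambda=\lim_{T\to\infty}T^{-1}\log\sU(T)$ exists
and belongs to $[\Lambda_0,\infty)$. Let $t_p=p^{1/(3-\alpha)}t$. Then
\begin{equation}\label{E:Main}
\lim_{p\to\infty,\ t_p\to\infty}\ \frac1{t_p}\log\|u(t,x)\|_p
=\theta^{\frac1{3-\alpha}}\Lambda .
\end{equation}
In particular, for every $t_0>0$,
\begin{equation}\label{E:pMain}
\lim_{p\to\infty}\ \frac1{t\,p^{\beta}}\log\E|u(t,x)|^p=\theta^{\frac1{3-\alpha}}\Lambda
\qquad\text{uniformly in }t\ge t_0 .
\end{equation}
The same limits hold for the positive part of $u(t,x)$.

(ii) If $d\in\{2,3\}$ and $\gamma(x)=|x|^{-\alpha}$ with $0<\alpha\le1$, then
\[
\Lambda=\Lambda_0=\Big(\frac12\Big)^{\frac{\alpha}{2(3-\alpha)}}\frac{3-\alpha}2
\Big(\frac{2\cM^{1/2}}{4-\alpha}\Big)^{\frac{4-\alpha}{3-\alpha}}.
\]
\end{theorem}

Because \eqref{E:pMain} is uniform in time, the upper and lower Lyapunov exponents of
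order $p$ are both asymptotic to $\theta^{1/(3-\alpha)}\Lambda p^\beta$.

\begin{example}
Let $d=3$ and $\gamma(x)=1/|x|$, so that the noise is a Gaussian free field in space.
Then
\[
\lim_{p\to\infty}p^{-3/2}\log\E|u(t,x)|^p=\Big(\frac{\mathcal P}{27}\Big)^{1/4}\sqrt\theta\;t,
\]
where $\mathcal P=\sup_{g\in\cF_d}\{\langle g^2*\gamma,g^2\rangle-\|\nabla g\|^2\}
\approx0.1085$ is Pekar's constant from polaron theory.
\end{example}

Part (ii) comes from the following deterministic inequality, in which the potential
may change sign and needs no regularity in time.

\begin{theorem}\label{T:Det}
Let $d\in\{2,3\}$ and $\gamma(x)=|x|^{-\alpha}$ with $0<\alpha\le1$. Let $w$ solve
\[
w_{tt}=\Delta w+V_{a(t)}w,\qquad w(0)=0,\quad w_t(0)=f\in L^2(\R^d).
\]
If $\lambda>0$ and $\dfrac\rho T\displaystyle\int_0^T\|a(t)\|^2dt\le\lambda^{4-\alpha}$, then
\begin{equation}\label{E:Det}
\|w(T)\|\le\frac{e^{\lambda T}}{\lambda}\,\|f\|.
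\end{equation}
\end{theorem}

Here $\|a\|$ is a constant multiple of the $\dot H^{(d-\alpha)/2}$ norm of $V_a$. Among
time-independent controls satisfying the hypothesis, the supremum of $\|w(T)\|/\|f\|$ is
$\sinh(\lambda T)/\lambda$; see \eqref{E:top}. The rate in \eqref{E:Det} is therefore
optimal.

\begin{theorem}\label{T:Peaks}
Suppose that Assumption A holds, and fix $t>0$. Let
$\Theta=(4-\alpha)(\beta\Lambda)^{3-\alpha}$, which equals $2\rho$ in the setting of
Theorem~\ref{T:Main}(ii). Then
\begin{equation}\label{E:tail}
\lim_{z\to\infty}\frac{\log\bP(u(t,x)\ge z)}{(\log z)^{4-\alpha}}
=-\frac1{\Theta\,\theta\,t^{3-\alpha}}.
\end{equation}
If $\gamma$ is the Riesz kernel, with any $0<\alpha<2\wedge d$, then almost surely
\begin{equation}\label{E:max}
\lim_{R\to\infty}(\log R)^{-\frac1{4-\alpha}}\log\max_{|x|\le R}u(t,x)
=\big(d\,\Theta\,\theta\,t^{3-\alpha}\big)^{\frac1{4-\alpha}}.
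\end{equation}
Both statements remain true for $|u|$.
\end{theorem}

\begin{remark}
For the heat equation, the analogue of Theorem~\ref{T:Det} is immediate, because
$\frac d{dt}\log\|w(t)\|$ is at most the top of the spectrum of $\Delta+V_{a(t)}$. For
the wave equation, these spectra do not control the growth. Colombini, Petkov and Rauch
\cite{CPR} showed that in $d=3$ even a nonpositive time-periodic potential can produce
exponential growth. Theorem~\ref{T:Det} says that neither such resonances nor moving
wells can beat the best static potential.
\end{remark}

\begin{remark}
We do not decide whether $\Lambda=\Lambda_0$ when $1<\alpha<2$. The proof gives this
equality for every covariance in Assumption A with $\alpha\le1$ and $\kappa\le5/4$,
where $\kappa$ is the ratio of two interpolation constants defined in \eqref{E:kappa}.
In all other cases we obtain Theorem~\ref{T:Main}(i) together with the bounds
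$\Lambda_0\le\Lambda\le\kappa^{1/(3-\alpha)}\Lambda_0$; see Remark~\ref{R:kappa}. Also,
unlike \cite{BCC}, we need $p\to\infty$. We make no claim about the exact Lyapunov
exponent for a fixed $p$.
\end{remark}

Section~\ref{S:Pre} collects preliminary facts, and Section~\ref{S:Control} compares
three forms of the control problem. The two bounds that make up
Theorem~\ref{T:Main}(i) are proved in Sections~\ref{S:Upper} and~\ref{S:Lower}.
Section~\ref{S:Static} contains the proofs of Theorems~\ref{T:Main}(ii)
and~\ref{T:Det}, and Section~\ref{S:Peaks} that of Theorem~\ref{T:Peaks}. Two explicit
computations are left to the appendices.

\section{Some preliminaries}\label{S:Pre}

Assumption A is in force from now on. The constant $C$ may change from line to line.

\subsection{The mild solution}

Let $G_t$ be the fundamental solution of the wave equation. Its Fourier transform is
$\sin(t|\xi|)/|\xi|$. Since $d\le3$, it is an even nonnegative measure of mass $t$,
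supported in $\{|x|\le t\}$. The spectral measure $\mu$ of $\gamma$ is homogeneous of
degree $\alpha<2$, so
\begin{equation}\label{E:KG}
\|K*G_t\|^2=\iint\gamma(y-y')G_t(dy)G_t(dy')
=\int\frac{\sin^2(t|\xi|)}{|\xi|^2}\,\mu(d\xi)=Ct^{2-\alpha}.
\end{equation}
We realize $\dot W$ as the spatial convolution of $K$ with a space-time white noise
$B$. Then \eqref{E:SWE} means
\begin{equation}\label{E:mild}
u(t,x)=1+\sqrt\theta\int_0^t\!\int_{\R^d}
\Big[\int K(x-y-z)\,u(s,x-y)\,G_{t-s}(dy)\Big]B(ds,dz).
\end{equation}
By \cite{D99} (see also \cite{DQ11}), Picard iteration gives a unique solution
$u=u_\theta$. It is stationary in $x$, and all of its moments are bounded on bounded
time intervals. The scaling of the noise gives
\begin{equation}\label{E:scale}
u_\theta(t,0)\overset{\rm law}{=}u_{\theta'}\big((\theta/\theta')^{1/(3-\alpha)}\,t,\,0\big),
\qquad\theta,\theta'>0 .
\end{equation}

Similarly, $U^a$ is the unique bounded solution of
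\begin{equation}\label{E:Ua}
U^a(t,x)=1+\int_0^t\!\int V_{a(s)}(x-y)\,U^a(s,x-y)\,G_{t-s}(dy)\,ds .
\end{equation}
Its Picard series converges because $G_t*V_{|a|}\le\|K*G_t\|\,\|a\|$ pointwise.

\subsection{Potentials and propagators}

\begin{lemma}\label{L:HS}
For $f\in L^2(\R^d)$ and $N>0$, the operator $a\mapsto(N^2-\Delta)^{-1/2}(fV_a)$ on
$L^2(\R^d)$ has Hilbert--Schmidt norm at most $CN^{\alpha/2-1}\|f\|$.
\end{lemma}

\begin{proof}
The operators $(N^2-\Delta)^{-1/2}$ and $(N^2-\Delta)^{-1}$ have nonnegative convolution
kernels. Call the second one $R_N$. The squared Hilbert--Schmidt norm is at most
\[
\iint R_N(x-y)\gamma(x-y)|f(x)f(y)|\,dx\,dy\le\|f\|^2\int R_N\gamma
=N^{\alpha-2}\|f\|^2\int R_1\gamma .
\]
The last integral is finite since $\alpha<2\wedge d$.
\end{proof}

Thus multiplication by $V_a$ maps $L^2$ to $H^{-1}$, and by duality $H^1$ to $L^2$, with
norm at most $C\|a\|$. Define
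\begin{equation}\label{E:kappa}
C_0=\sup\frac{\langle V_ag,g\rangle^2}{\|\nabla g\|^\alpha},\qquad
C_1=\sup\frac{\|V_ag\|^2}{\|\nabla g\|^\alpha},\qquad \kappa=\frac{C_1}{C_0}\ge1,
\end{equation}
where the suprema are over $\|a\|=1$ and $g\in\cF_d$. They are finite, by the dual form
of Lemma~\ref{L:HS} with $N=\|\nabla g\|$.

We have $\sup_{\|a\|=1}\langle V_ag,g\rangle=\langle g^2*\gamma,g^2\rangle^{1/2}$.
Optimizing over dilations of $g$ gives
\begin{equation}\label{E:top}
\sup_{\|a\|=v}\ \sup\operatorname{spec}(\Delta+V_a)
=\sup_{z>0}\big\{v\sqrt{C_0}\,z^{\alpha/4}-z\big\}=(\rho v^2)^{\frac2{4-\alpha}} .
\end{equation}
The constant on the right is identified by taking $v=2$, for which the left side is
$2\cM$. Evaluating the supremum over $z$, we find
\begin{equation}\label{E:C0}
C_0=\rho\,q^2(q-1)^{-\alpha/2},\qquad\text{where }q=\frac4{4-\alpha}.
\end{equation}

Let $E=L^2\times H^{-1}$, with norm $|\cdot|_E$, and let $P$ be the projection on the
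first component. The free wave group $S^0(t)$ acts on pairs $(w,w_t)\in E$ with norm at
most $\min\{C(1+|t|),e^{|t|}\}$. For $X\in E$, define $\cB(X):L^2\to E$ by
$\cB(X)a=(0,V_aPX)$. By Lemma~\ref{L:HS},
\begin{equation}\label{E:B}
\|\cB(X)\|_{\rm HS}\le C|X|_E .
\end{equation}
Hence the equation $w_{tt}=\Delta w+V_{a(t)}w$ has a propagator $S^a(t,s)$ on $E$, given
by its Duhamel series, and
\begin{equation}\label{E:crude}
\|S^a(t,0)\|\le\exp\big\{C\big(t+\sqrt{tA_t(a)}\,\big)\big\}.
\end{equation}
The same series converges on $H^1\times L^2$.

We write $G^a(t,s)f=PS^a(t,s)(0,f)$ and regard $G^a(t,s)$ as an operator on $L^2$.
Explicitly,
\begin{equation}\label{E:Dyson}
G^a(t,0)=\sum_{n\ge0}\int_{0<t_1<\dots<t_n<t}
G_{t-t_n}V_{a(t_n)}G_{t_n-t_{n-1}}\cdots V_{a(t_1)}G_{t_1}\,dt_1\cdots dt_n ,
\end{equation}
where each $G_s$ acts by convolution. This operator depends continuously on the
control. Since $G_s\ge0$ and $K\ge0$,
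\begin{equation}\label{E:dom}
|G^a(t,0)f|\le G^{|a|}(t,0)|f| .
\end{equation}

\section{The control problem}\label{S:Control}

Our lower bound for the moments involves the point value in \eqref{E:U}, whereas the
upper bound involves an operator norm. This section connects the two. Define
\[
\sG(T)=\sup_{t\le T}\sup_a e^{-A_t(a)/2}\|G^a(t,0)\|,\qquad
\sS(T)=\sup_{t\le T}\sup_a e^{-A_t(a)/2}\|S^a(t,0)\| .
\]
The function $\sS$ is at least $1$, nondecreasing and submultiplicative, and it is
finite by \eqref{E:crude}. Therefore
\begin{equation}\label{E:Lstar}
\Lambda_*:=\lim_{T\to\infty}\frac1T\log\sS(T)
\end{equation}
exists and is finite. For time-independent $a$ we have
$PS^a(T,0)(f,0)=\cosh(T\sqrt{\Delta+V_a})f$. By \eqref{E:top} and \eqref{E:L0}, this gives
$\sS(T)\ge\frac12e^{\Lambda_0T}$, and so
\begin{equation}\label{E:geL0}
\Lambda_*\ge\Lambda_0>0 .
\end{equation}

\begin{proposition}\label{P:compare}
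There is a constant $C$ such that, for all $T>0$,
\[
\sG(T)\le T\,\sU(T)\qquad\text{and}\qquad\sS(T)\le C(1+T)^C\big(1+\sG(T)\big).
\]
\end{proposition}

\begin{proof}
\emph{First inequality.} Delaying a control shows that $\sU$ is nondecreasing. By
\eqref{E:dom}, it is enough to consider $a\ge0$. Let $t\le T$. Since $G_s*1=s$, a termwise
comparison of \eqref{E:Dyson} with the series for $U^a$ gives
\[
\big(G^a(t,0)1\big)(x)\le t\,U^a(t,x)\le T\,\sU(T)\,e^{A_t(a)/2}.
\]
In the last step we translated the control in space. The adjoint of $G^a(t,0)$ is the
operator \eqref{E:Dyson} for the control $a(t-\cdot)$, so it satisfies the same bound.
Schur's test gives the claim.

\emph{Second inequality.} Fix $t\le T$ and a control $a$, and put $A=A_t(a)$. By
\eqref{E:crude}, $e^{-A/2}\|S^a(t,0)\|\le1$ when $A/T$ exceeds a fixed constant. We may
thus assume that $A\le CT$, so that $\int_0^t\|a(r)\|dr\le CT$. Let
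\[
\Xi=\sup_{0\le s\le s'\le t}\|PS^a(s',s)\|_{E\to L^2}<\infty .
\]
For $f\in L^2$ and $N\ge1$, split $V_{a(r)}f=f_1+f_2$ into the frequencies $|\xi|\le N$
and $|\xi|>N$. By Lemma~\ref{L:HS},
\[
\|f_1\|\le CN^{\alpha/2}\|a(r)\|\,\|f\|,\qquad
\|f_2\|_{H^{-1}}\le CN^{\alpha/2-1}\|a(r)\|\,\|f\| .
\]
Use this splitting in Duhamel's formula
\[
PS^a(s',s)X=PS^0(s'-s)X+\int_s^{s'}PS^a(s',r)\big(0,\,V_{a(r)}PS^0(r-s)X\big)\,dr .
\]
The low frequencies are propagated by $G^a(s',r)$, whose norm is at most
$e^{A/2}\sG(T)$. Hence
\[
\Xi\le C(1+T)+C(1+T)^2\big(N^{\alpha/2}e^{A/2}\sG(T)+N^{\alpha/2-1}\,\Xi\big).
\]
As $\alpha<2$, we can choose $N$ polynomial in $1+T$ so that the coefficient of $\Xi$ on
the right is at most $1/2$. Then $\Xi\le C(1+T)^Ce^{A/2}(1+\sG(T))$. Finally, Duhamel's
formula with $S^0$ and $S^a$ in the opposite order gives
$\|S^a(t,0)\|\le C(1+T)+C(1+T)^2\,\Xi$.
\end{proof}

\section{Upper bound}\label{S:Upper}

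Throughout this section $\theta=1/p$. By \eqref{E:scale}, this loses no generality. We
prove the following estimate, in which the constant depends on neither $p$ nor $t$.

\begin{theorem}\label{T:Upper}
For every $\lambda>\Lambda_*$ there are $p_0$ and $C$ such that
\[
\|u_{1/p}(t,0)\|_p\le Ce^{\lambda t}\qquad\text{for all $p\ge p_0$ and $t\ge0$.}
\]
\end{theorem}

A small-noise Laplace principle with fixed horizon and fixed data, such as that of
\cite{OS}, is not enough here, since the horizon grows with $p$. We need a bound that
is uniform in the initial state and can be iterated. Regard $B$ as a cylindrical
Brownian motion on $L^2(\R^d)$. By \eqref{E:B}, the linear equation
\begin{equation}\label{E:X}
X(t)=S^0(t)X(0)+p^{-1/2}\int_0^tS^0(t-s)\,\cB(X(s))\,dB_s
\end{equation}
defines a Markov process in $E$. The next lemma uses the entropy argument of F\"ollmer
\cite{F85} and Bou\'e and Dupuis \cite{BD98}.

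\begin{lemma}\label{L:block}
For each $T>0$ there is $C_T$ such that, for all $p\ge2$, $t\le T$ and deterministic
$X(0)\in E$,
\[
\big\|\,|X(t)|_E\big\|_p\le\big(\sS(T)+C_Tp^{-1/2}\big)\,|X(0)|_E .
\]
\end{lemma}

\begin{proof}
Assume that $|X(0)|_E=1$. Let $F=(|X(t)|_E\vee1)\wedge n$ and
$dQ=(F^p/\E F^p)\,d\bP$. This density is bounded above and away from zero. By martingale
representation, there is a predictable control $a$ such that $A=A_t(a)$ is integrable and
\[
\frac{F^p}{\E F^p}=\exp\Big(\sqrt p\int_0^t\langle a(s),dB_s\rangle-\frac p2A\Big).
\]
Under $Q$, the process $\widetilde B_s=B_s-\sqrt p\int_0^sa(r)\,dr$ is a cylindrical
Brownian motion. Taking logarithms and then $Q$-expectations gives
\begin{equation}\label{E:entropy}
\log\|F\|_p=\E_Q\big[\log F-A/2\big]\le\log\E_Q\big[Fe^{-A/2}\big].
\end{equation}

Put $Y_s=S^0(-s)X(s)$ and $\cB_s(y)=S^0(-s)\cB(S^0(s)y)$. Then
$\|\cB_s(y)\|_{\rm HS}\le c|y|_E$ for $s\le T$, with $c=c(T)$, and
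\[
dY_s=\cB_s(Y_s)a(s)\,ds+p^{-1/2}\cB_s(Y_s)\,d\widetilde B_s .
\]
The process $\bar Y_s=S^0(-s)S^a(s,0)X(0)$ solves the same equation without the last
term. Let $D_s=\exp(-c^2s-2c\int_0^s\|a(r)\|dr)$. It\^o's formula, localization and
Fatou's lemma give $\E_Q[D_s|Y_s|_E^2]\le1$, and then
\[
\E_Q\big[D_t|Y_t-\bar Y_t|_E^2\big]\le\frac{c^2}p\int_0^t\E_Q\big[D_s|Y_s|_E^2\big]ds
\le\frac{c^2T}p .
\]
Since $\int_0^t\|a(r)\|dr\le\sqrt{TA}$, we have $e^{-A/2}\le C_TD_t^{1/2}$. Recalling that
$\sS(T)\ge1$, we get
\[
Fe^{-A/2}\le\sS(T)+C_TD_t^{1/2}|Y_t-\bar Y_t|_E .
\]
Insert this in \eqref{E:entropy} and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{L:L2}
Let $\lambda>\Lambda_*$. There is $p_0$ such that, for every $L>0$, $p\ge p_0$ and $t\ge0$,
\[
\Big\|\int_{|x|\le L}u_{1/p}(t,x)^2\,dx\Big\|_{p/2}\le C_{L,\lambda}\,e^{2\lambda t}.
\]
\end{lemma}

\begin{proof}
Choose $\lambda'\in(\Lambda_*,\lambda)$, then $T$ with $\sS(T)<e^{\lambda'T}$, and then
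$p_0\ge2$ with $\sS(T)+C_Tp_0^{-1/2}\le e^{\lambda'T}$. Lemma~\ref{L:block} and the Markov
property give
\[
\big\|\,|X(t)|_E\big\|_p\le e^{\lambda'(t+T)}|X(0)|_E,\qquad p\ge p_0,\ t\ge0 .
\]
Fix $t$ and take $X(0)=(\phi,0)$, where $\phi\in C_c^\infty(\R^d)$ equals $1$ on
$\{|x|\le L+t+1\}$ and $\|\phi\|\le C(L+t+1)^{d/2}$. By stochastic Fubini, the first
components of the Picard iterates of \eqref{E:X} satisfy the same recursion as the
iterates of \eqref{E:mild}, with $\cos(s\sqrt{-\Delta})\phi$ in place of $1$ (compare
\cite[Section~4]{DQ11}). This function equals $1$ on the cone $\{|x|\le L+t-s\}$. The
support property of $G$ shows by induction that the two sequences of iterates agree
almost everywhere on each time slice of this cone. So $PX(t)=u(t,\cdot)$ on
$\{|x|\le L\}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Upper}]
It remains to pass from spatial integrals to point values. Define a measure on
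$\R_+\times\R^d$ by
\[
\nu(ds,dy)=(\gamma*G_s)(y)\,G_s(dy)\,ds .
\]
By \eqref{E:KG}, its time marginal is $Cs^{2-\alpha}ds$. Set $u=0$ at negative times, and
let $\star$ denote convolution in space-time. The inequality
$2|u(s,y)u(s,y')|\le u(s,y)^2+u(s,y')^2$ shows that the stochastic integral in
\eqref{E:mild} has quadratic variation at most $(\nu\star u^2)(t,x)$.

For a continuous martingale $M$ in a Hilbert space, started at $0$, one has
$\|\,|M_t|\,\|_p^2\le Cp\,\|\langle M\rangle_t\|_{p/2}$ for $p\ge2$, with an absolute
constant $C$ \cite{Da76,KS91}. We apply this in $L^2(\pi)$, where $\pi$ is a finite measure
with bounded support in $\R_+\times\R^d$. Since $p\theta=1$,
\[
\Big\|\int u^2\,d\pi\Big\|_{p/2}\le2\pi(\R_+\times\R^d)
+C\Big\|\int\nu\star u^2\,d\pi\Big\|_{p/2}.
\]
First take $\pi=\delta_{(t,0)}$. Then take for $\pi$ the image of $\nu|_{\{s\le t\}}$ under
$(s,y)\mapsto(t-s,-y)$. Together these give
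\begin{equation}\label{E:twice}
\|u(t,0)\|_p^2\le C(1+t^{3-\alpha})+C'\big\|(\nu\star\nu\star u^2)(t,0)\big\|_{p/2}.
\end{equation}

For $s,s'>0$ the measure $G_s*G_{s'}$ is absolutely continuous, also when $d=3$. Hence
$\nu\star\nu$ has a density $k(s,y)$, and $e^{-2\lambda s}k(s,y)$ is integrable. Let
$k_L=(k\wedge L)1_{\{s\le L,\,|y|\le L\}}$, and choose $L$, independently of $p$, so that
\[
C'\iint e^{-2\lambda s}(k-k_L)\,ds\,dy\le\tfrac12 .
\]
Let $m_T=\sup_{t\le T}e^{-2\lambda t}\|u(t,0)\|_p^2$, which is finite. In \eqref{E:twice},
bound the contribution of $k-k_L$ by Minkowski's inequality and stationarity, and that
of $k_L$ by Lemma~\ref{L:L2}. We obtain $m_T\le C+m_T/2$, with $C$ independent of $T$ and
of $p\ge p_0$.
\end{proof}

\section{Lower bound}\label{S:Lower}

The lower bound follows by testing the solution against an exponential martingale.
This is the method of \cite[Section~6]{BCC}, also used in \cite{BCW1}.

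\begin{theorem}\label{T:Lower}
For all $p>1$ and $T>0$, we have $\|u_{1/(p-1)}(T,0)_+\|_p\ge\sU(T)$.
\end{theorem}

\begin{proof}
Let $\theta=1/(p-1)$. For a deterministic control $a$, let
\[
Z_t=\exp\Big(\theta^{-1/2}\int_0^t\langle a(s),dB_s\rangle-\frac{A_t(a)}{2\theta}\Big).
\]
By It\^o's isometry, $\E[u(t,x)Z_t]$ is a bounded solution of \eqref{E:Ua} on
$[0,T]\times\R^d$. It therefore equals $U^a(t,x)$. Now apply H\"older's inequality, noting
that $\|Z_T\|_{p/(p-1)}=e^{A_T(a)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}(i)]
By Proposition~\ref{P:compare} and \eqref{E:Lstar},
$\liminf_{T\to\infty}T^{-1}\log\sU(T)\ge\Lambda_*$. Let $\lambda>\Lambda_*$. By
\eqref{E:scale} and Theorems~\ref{T:Upper} and~\ref{T:Lower}, for all $p\ge p_0$ and $t>0$,
\[
\sU\big(((p-1)\theta)^{\frac1{3-\alpha}}t\big)\le\|u(t,x)_+\|_p\le\|u(t,x)\|_p
\le C\exp\big(\lambda(p\theta)^{\frac1{3-\alpha}}t\big).
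\]
Letting $t\to\infty$, then $p\to\infty$, and then $\lambda\downarrow\Lambda_*$, we get
$\limsup_{T\to\infty}T^{-1}\log\sU(T)\le\Lambda_*$. So $\Lambda$ exists and equals
$\Lambda_*$. The same chain of inequalities now gives \eqref{E:Main} for $u$ and for
$u_+$, and \eqref{E:geL0} gives $\Lambda\ge\Lambda_0$.
\end{proof}

\section{The case $\alpha\le1$}\label{S:Static}

We now show that static potentials are optimal. Together with Lemma~\ref{L:kappa}, the
next result proves Theorems~\ref{T:Main}(ii) and~\ref{T:Det}.

\begin{theorem}\label{T:Static}
Suppose that Assumption A holds with $\alpha\le1$ and $\kappa\le5/4$. Then the conclusion
of Theorem~\ref{T:Det} holds, and $\Lambda=\Lambda_0$.
\end{theorem}

Here is the idea. If $V$ is static and $\Delta+V\le1$, then the energy
$\|w_t\|^2+\langle(-\Delta+2-V)w,w\rangle$ grows at most like $e^{2t}$. In \cite{BCW2}, such
energies are frozen on short intervals to handle slowly varying potentials. Our
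potential has no regularity in time, so we build the energy from a second control $b$,
which follows $a$ according to a differential equation. The equation is chosen so that
the terms linear in $V_{a-b}$ cancel. A quadratic error remains. It is compensated by
the fact that averaging a fluctuating control decreases its norm.

We first reduce every $\alpha\le1$ to one normal form, by adding a mass and a constant
potential. Let $\omega=3/(4-\alpha)\in(0,1]$ and $\fH=L^2(\R^d)\oplus\R$, with norm $|\cdot|$.
An element of $\fH$ is called nonnegative if both of its components are. Set
\[
L=-\Delta+\tfrac43(1-\omega),\qquad
\hV_b=(\omega\rho)^{-1/2}V_{b_1}+\tfrac43\sqrt{1-\omega}\;b_2
\quad\text{for }b=(b_1,b_2)\in\fH .
\]

\begin{lemma}\label{L:normal}
Let $g\in\cF_d$ and $s=\sqrt{3\langle Lg,g\rangle}$. For every $b\in\fH$,
\begin{equation}\label{E:normal}
\langle\hV_bg,g\rangle\le\tfrac43\sqrt s\,|b|\le\tfrac23(s+|b|^2),\qquad
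\|\hV_bg\|^2\le\tfrac{20}9\,s\,|b|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Note that $q=\frac43\omega$ and $3(q-1)=\alpha\omega$. Put
$y=(\|\nabla g\|^2/(q-1))^{\alpha/2}$. By \eqref{E:kappa}, \eqref{E:C0} and the
Cauchy--Schwarz inequality,
\[
\langle\hV_bg,g\rangle\le\tfrac43\big(\sqrt{\omega y}\,\|b_1\|+\sqrt{1-\omega}\,|b_2|\big)
\le\tfrac43(\omega y+1-\omega)^{1/2}|b| .
\]
In the same way, $\|\hV_bg\|^2\le\frac{16}9\kappa\,(\omega y+1-\omega)|b|^2$. It remains to
check that $\omega y+1-\omega\le s$. Since $\alpha\le1$, Young's inequality gives
$\alpha y^{2/\alpha}\ge y^2-1+\alpha$. Therefore
\[
s^2=\alpha\omega y^{2/\alpha}+4(1-\omega)\ge\omega y^2+1-\omega\ge(\omega y+1-\omega)^2 .
\qedhere
\]
\end{proof}

\begin{proposition}\label{P:energy}
Let $a:[0,T]\to\fH$ be continuous and nonnegative. Let $w$ solve
$w_{tt}=-Lw+\hV_{a(t)}w$ with $w(0)=0$ and $w_t(0)=f\in L^2$. Then
\[
\|w(T)\|^2\le\|f\|^2\exp\Big(\frac23\int_0^T\big(2+|a(t)|^2\big)\,dt\Big).
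\]
\end{proposition}

\begin{proof}
\emph{Step 1. The auxiliary control.} For $a,b\in\fH$ with $|b|^2\le6/5$, define
\begin{gather*}
h=|a|^2,\qquad k=|b|^2,\qquad r=\tfrac23(2+h),\qquad c=\tfrac23(2+k),\\
\ve=1-\frac cr=\frac{h-k}{2+h},\qquad
\sigma=\frac{8|a-b|^2}{3r^2}=\frac{6|a-b|^2}{(2+h)^2},
\end{gather*}
and
\begin{equation}\label{E:eta}
D=\Big[(1-k)^2+\big(2-\tfrac32k\big)\sigma+3\ve^2\Big]^{1/2},\qquad
\eta=\tfrac54\sigma+1-k-D .
\end{equation}
Let $b(t)$ solve
\begin{equation}\label{E:ODE}
b'=\frac{2c}r\,(a-b)+\eta\,r\,b,\qquad b(0)=0 .
\end{equation}
The quantity $D$ is the Euclidean norm of three functions that are Lipschitz in $b$.
Hence the right side of \eqref{E:ODE} is Lipschitz in $b$ on $\{|b|^2\le6/5\}$, uniformly in
$t$, and a $C^1$ solution exists until it reaches the boundary of this ball. Using
$2\langle b,a-b\rangle_\fH=h-k-|a-b|^2$, we find
\begin{equation}\label{E:cprime}
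\frac{c'}r=\frac4{3r}\langle b,b'\rangle_\fH
=2\ve(1-\ve)-\frac{(2+k)\sigma}3+\frac43\eta k .
\end{equation}

Equation \eqref{E:ODE} has the form $b'=\varphi_1a+\varphi_2b$, with scalar coefficients and
$\varphi_1>0$. So $b$ is nonnegative, and $\langle a,b\rangle_\fH\ge0$. Consequently,
\begin{equation}\label{E:sigma}
0\le\sigma\le\frac{6(h+k)}{(2+h)^2}.
\end{equation}
By Lemma~\ref{L:elem}(ii), the right side of \eqref{E:cprime} is nonpositive at every
nonnegative $b$ with $k=1$. Comparing $b$ with $b/|b|$ and using the Lipschitz property,
we get $k'\le C(k-1)$ whenever $k\ge1$. By Gronwall's lemma, $k$ never exceeds $1$. Thus $b$
is defined on all of $[0,T]$, and Lemma~\ref{L:elem}(i) gives $\eta\le1$ there.

\medskip
\emph{Step 2. The energy.} We have $w\in C([0,T];H^1)\cap C^1([0,T];L^2)$. Define
\[
\cE=\|w_t\|^2+\langle Lw,w\rangle+c\|w\|^2-\langle\hV_bw,w\rangle .
\]
For $g\in\cF_d$, \eqref{E:normal} gives
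\[
\langle Lg,g\rangle+c-\langle\hV_bg,g\rangle\ge\tfrac13(s^2-2s+4)\ge1 .
\]
Hence $\cE\ge\|w\|^2$. Since $\cE(0)=\|f\|^2$, it suffices to show that $\cE'\le r\cE$.

\medskip
\emph{Step 3. The derivative.} The forcing $\hV_aw$ belongs to $C([0,T];L^2)$, so the usual
energy identity applies. It gives
\[
\cE'=2\langle(\hV_{a-b}+c)w,w_t\rangle+c'\|w\|^2-\langle\hV_{b'}w,w\rangle .
\]
Bound the first term by $r\|w_t\|^2+r^{-1}\|(\hV_{a-b}+c)w\|^2$, and expand the square. By
\eqref{E:ODE}, the cross term $(2c/r)\langle\hV_{a-b}w,w\rangle$ cancels. We are left with
\[
\frac{\cE'-r\cE}r\le\frac{\|\hV_{a-b}w\|^2}{r^2}
+\Big((1-\ve)^2+\frac{c'}r-c\Big)\|w\|^2
+(1-\eta)\langle\hV_bw,w\rangle-\langle Lw,w\rangle .
\]
The right side is a quadratic form in $w$, so it is enough to evaluate it at
$g\in\cF_d$. By \eqref{E:normal}, \eqref{E:cprime} and $\eta\le1$, three times its value is
at most
\begin{align*}
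&\tfrac52\sigma s+3(1-\ve^2)-(2+k)\sigma+4\eta k-2(2+k)+2(1-\eta)(s+k)-s^2\\
&\qquad=-s^2+2s\big(\tfrac54\sigma+1-\eta\big)+2\eta k-(2+k)\sigma-1-3\ve^2\\
&\qquad=-(s-k-D)^2+D^2-(1-k)^2-\big(2-\tfrac32k\big)\sigma-3\ve^2\\
&\qquad=-(s-k-D)^2 .
\end{align*}
The last two equalities use \eqref{E:eta}. This proves $\cE'\le r\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Static}]
Let $a:[0,T]\to L^2(\R^d)$ be continuous and nonnegative, and put
$\hat a=(\sqrt{\omega\rho}\,a,\sqrt{1-\omega})$. Then $-L+\hV_{\hat a}=\Delta+V_a$. By
Proposition~\ref{P:energy},
\[
\|G^a(T,0)\|^2\le\exp\Big(\tfrac23(3-\omega)T+\tfrac23\omega\rho A_T(a)\Big).
\]
This extends to all nonnegative controls by density, and then to all controls by
\eqref{E:dom}. If $\rho A_T(a)\le T$, the right side is at most $e^{2T}$. This is
\eqref{E:Det} for $\lambda=1$.

For general $\lambda$, the function $w(t/\lambda,x/\lambda)$ solves the equation on
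$[0,\lambda T]$ with initial velocity $\lambda^{-1}f(\cdot/\lambda)$ and control
\[
\tilde a(t,x)=\lambda^{-2-(d-\alpha)/2}a(t/\lambda,x/\lambda).
\]
Since $\|\tilde a(t)\|^2=\lambda^{\alpha-4}\|a(t/\lambda)\|^2$, the case $\lambda=1$ applies
and gives \eqref{E:Det}.

Finally, given a control on $[0,t]$, let $\lambda_a=(\rho A_t(a)/t)^{1/(4-\alpha)}$. By
\eqref{E:L0}, $\lambda_at\le\Lambda_0t+A_t(a)/2$. Applying \eqref{E:Det} with
$\lambda=\max\{\lambda_a,1/t\}$, we get $\sG(T)\le Te^{1+\Lambda_0T}$.
Proposition~\ref{P:compare} now yields $\Lambda=\Lambda_*\le\Lambda_0$. The opposite
inequality is \eqref{E:geL0}.
\end{proof}

\begin{remark}\label{R:kappa}
Under Assumption A alone, a simpler energy gives
$\Lambda\le\kappa^{1/(3-\alpha)}\Lambda_0$. Let $m=2-q>0$,
$h(t)=\kappa\rho\|a(t)\|^2$ and $\cE=\|w_t\|^2+\|\nabla w\|^2+m\|w\|^2$. For $g\in\cF_d$,
\eqref{E:C0} and the concavity of $y\mapsto y^{\alpha/2}$ give
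$\|V_ag\|^2\le qh\,(2\|\nabla g\|^2+m)$. Take $g=w/\|w\|$ and
$z=(\|\nabla g\|^2+m)^{-1/2}$. Then
\[
\frac{\cE'}{\cE}\le z(\|V_ag\|+m)\le\sqrt{qh(2-mz^2)}+mz\le\frac{qh}2+1+\frac m2 .
\]
If $h$ has time average at most $1$, then $\cE(T)\le e^{2T}\cE(0)$. By scaling,
\eqref{E:Det} holds with $\kappa\rho$ in place of $\rho$ and an extra factor $m^{-1/2}$. The
last paragraph of the preceding proof then gives the claim.
\end{remark}

\section{Tails and spatial asymptotics}\label{S:Peaks}

We derive Theorem~\ref{T:Peaks} from the moment asymptotics, along the lines used for
the heat equation in \cite{XC16}. Fix $t$ and $\theta$, and put
$\ell=\Lambda\theta^{1/(3-\alpha)}t$.

\begin{lemma}\label{L:sup}
For the Riesz kernel, $u(t,\cdot)$ has a continuous version, and
\[
\lim_{p\to\infty}p^{-\beta}\log\E\max_{x\in[0,1]^d}|u(t,x)|^p=\ell .
\]
\end{lemma}

\begin{proof}
Fix $0<\delta<1-\alpha/2$. Let $\mu_s$ be the spectral measure of the stationary field
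$u_\theta(s,\cdot)$, which has mass $\|u_\theta(s,0)\|_2^2$. By It\^o's isometry,
\[
\|u_\theta(t,x)-u_\theta(t,x')\|_2^2
=\theta\int_0^t\!\int|1-e^{i\xi\cdot(x-x')}|^2\,
\frac{\sin^2((t-s)|\xi|)}{|\xi|^2}\,(\mu*\mu_s)(d\xi)\,ds .
\]
The integrand is at most $C_t|x-x'|^{2\delta}(1+|\xi|^2)^{\delta-1}$. Since
$\mu(d\xi)=C|\xi|^{\alpha-d}d\xi$, we have
$\sup_\zeta\int(1+|\xi+\zeta|^2)^{\delta-1}\mu(d\xi)<\infty$. So, for every $\theta>0$,
\[
\|u_\theta(t,x)-u_\theta(t,x')\|_2^2
\le C_t\,\theta\,|x-x'|^{2\delta}\sup_{s\le t}\|u_\theta(s,0)\|_2^2 .
\]
By \eqref{E:KG},
$\|u_1(s,0)\|_2^2\le1+C\int_0^s(s-r)^{2-\alpha}\|u_1(r,0)\|_2^2\,dr$, and hence
$\|u_1(s,0)\|_2\le Ce^{Cs}$.

The $n$-th chaos component of $u_\theta$ is proportional to $\theta^{n/2}$.
Hypercontractivity, used as in \cite{Le16} and \cite[Appendix~B]{BCC}, and the scaling
\eqref{E:scale} therefore give, for $p\ge2$,
\[
\|u_\theta(t,x)-u_\theta(t,x')\|_p
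\le\|u_{(p-1)\theta}(t,x)-u_{(p-1)\theta}(t,x')\|_2
\le|x-x'|^\delta e^{Cp^{\beta-1}} .
\]
Continuity follows from Kolmogorov's criterion. For $p\ge2d/\delta$, chaining from the
dyadic grid of mesh $2^{-n}$ yields
\[
\Big\|\max_{[0,1]^d}|u(t,\cdot)|\Big\|_p
\le(2^n+1)^{d/p}\|u(t,0)\|_p+C2^{-n\delta/2}e^{Cp^{\beta-1}} .
\]
Choose $n=O(p^{\beta-1})$ so that the last term is at most $1$. Then $n/p\to0$, because
$\beta<2$. The lemma now follows from \eqref{E:pMain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Peaks}]
Let $Y=\log(1\vee F)$, where $F$ is $u(t,x)$, or $|u(t,x)|$, or the maximum in
Lemma~\ref{L:sup}. In each case $\log\E e^{pY}\sim\ell p^\beta$. Since $Y\ge0$,
\[
\lim_{y\to\infty}y^{-(4-\alpha)}\log\E\exp(\lambda y^{3-\alpha}Y)=\ell\,\lambda_+^\beta
\qquad\text{for all }\lambda\in\R .
\]
This limit is differentiable in $\lambda$. By the G\"artner--Ellis theorem,
\[
\lim_{y\to\infty}y^{-(4-\alpha)}\log\bP(Y\ge y)
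=-\sup_{\lambda>0}\{\lambda-\ell\lambda^\beta\}=-\frac1{\Theta\,\theta\,t^{3-\alpha}} .
\]
This proves \eqref{E:tail}.

Now let $\gamma$ be the Riesz kernel, let $\ve\in(0,1)$, and put
\[
z_R^\pm=\exp\Big\{\big((1\pm\ve)\,d\,\Theta\,\theta\,t^{3-\alpha}\log R\big)^{1/(4-\alpha)}\Big\}.
\]
A union bound over unit cubes gives
\begin{equation}\label{E:maxup}
\bP\Big(\max_{|x|\le R}|u(t,x)|\ge z_R^+\Big)\le R^{-\ve d+o(1)}.
\end{equation}

For the other direction, let $N=R^{\ve/2}$, and let $u^N$ solve \eqref{E:mild} with
$K_N=K1_{\{|x|\le N\}}$ in place of $K$. We have $0\le K_N\le K$ and
\[
\|(K-K_N)*G_s\|\le s\|K-K_N\|=CsN^{-\alpha/2}.
\]
Burkholder's inequality and Gronwall's lemma give
$\|u(t,x)-u^N(t,x)\|_p\le C_pN^{-\alpha/2}$ for every fixed $p\ge2$. Thus
$\bP(|u(t,x)-u^N(t,x)|>1)$ decays faster than every power of $R$. Combining this with
\eqref{E:tail}, we get
\[
\bP\big(u^N(t,x)\ge z_R^-+1\big)\ge R^{-(1-\ve)d+o(1)} .
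\]
The Picard iteration shows that $u^N(t,x)$ depends only on the white noise $B$ within
distance $t+N$ of $x$. Choose on the order of $R^{(1-\ve/2)d}$ points in $\{|x|\le R\}$ with
mutual distances greater than $2(t+N)$. The values of $u^N(t,\cdot)$ at these points are
independent. Hence
\begin{equation}\label{E:maxlow}
\bP\Big(\max_{|x|\le R}u(t,x)<z_R^-\Big)\le\exp\big(-R^{\ve d/2+o(1)}\big)+O(R^{-1}).
\end{equation}
Both \eqref{E:maxup} and \eqref{E:maxlow} are summable along $R=2^j$. The Borel--Cantelli
lemma, monotonicity in $R$, and $\ve\downarrow0$ give \eqref{E:max} for $u$ and for $|u|$.
\end{proof}

\appendix

\section{Two elementary inequalities}

\begin{lemma}\label{L:elem}
Let $h\ge0$, $0\le k\le1$ and $\ve=(h-k)/(2+h)$. Let $\sigma$ satisfy \eqref{E:sigma}, and
define $D$ and $\eta$ by \eqref{E:eta}. Then:
\begin{itemize}
\item[(i)] $\eta\le1$;
\item[(ii)] if $k=1$, then $2\ve(1-\ve)-\sigma+\frac43\eta\le0$.
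\end{itemize}
\end{lemma}

\begin{proof}
In both parts, $\sigma\le6(h+1)/(2+h)^2\le3/2$.

(i) We must show that $\frac54\sigma-k\le D$. We may assume that $k\le\frac54\sigma$. Then
the claim is that
\[
\big(\tfrac54\sigma-k\big)^2-D^2=\tfrac{25}{16}\sigma^2-2\sigma-1+k(2-\sigma)-3\ve^2
\]
is nonpositive. If $\sigma\le4/5$, then $k\le\frac54\sigma$ bounds this expression by
$\frac5{16}\sigma^2+\frac12\sigma-1<0$. If $\sigma>4/5$, then $k\le1$ bounds it by
$\psi(\sigma)-3\ve^2$, where $\psi(\sigma)=\frac{25}{16}\sigma^2-3\sigma+1$. The function
$\psi$ is convex, and
\[
\psi(4/5)=-2/5,\qquad\psi(36/25)=-2/25,\qquad\psi(3/2)=1/64 .
\]
So only the case $\sigma>36/25$ remains. There, \eqref{E:sigma} gives
$1\ge k>0.96-0.04h+0.24h^2$. This forces $h<1/2$ and $k>0.94$. Therefore
$|\ve|>0.44/2.5>1/6$, and $3\ve^2>1/64\ge\psi(\sigma)$.

(ii) For $k=1$, the claim is equivalent to
\begin{equation}\label{E:ii}
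\tfrac12\sigma+\tfrac32\ve(1-\ve)\le\big(\tfrac12\sigma+3\ve^2\big)^{1/2},
\end{equation}
and \eqref{E:sigma} reads $0\le\sigma\le\frac23(1-\ve)(2+\ve)$. If $\ve\le0$, then
\eqref{E:ii} follows from $\sigma/2\le1$.

Let $0<\ve<1$. The left side of \eqref{E:ii} is affine in $\sigma$ and the right side is
concave, so it is enough to check the two endpoints. At $\sigma=0$, use $3/2<\sqrt3$. At
the other endpoint, six times \eqref{E:ii} is the inequality between the outer terms of
\[
4+7\ve-11\ve^2\le\tfrac12(9+5\ve)\le\big(24-12\ve+96\ve^2\big)^{1/2}.
\]
These two steps amount to $22\ve^2-9\ve+1\ge0$ and $359\ve^2-138\ve+15\ge0$. Both
quadratics have negative discriminant.
\end{proof}

\section{The constant $\kappa$ for the Riesz kernel}

\begin{lemma}\label{L:kappa}
If $d\in\{2,3\}$ and $\gamma(x)=|x|^{-\alpha}$ with $0<\alpha\le1$, then $\kappa<5/4$.
\end{lemma}

\begin{proof}
The trial function $g(x)=\pi^{-d/4}e^{-|x|^2/2}$ gives
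\begin{equation}\label{E:C0low}
C_0\ge d^{-\alpha/2}\,\frac{\Gamma((d-\alpha)/2)}{\Gamma(d/2)} .
\end{equation}
By duality,
\begin{equation}\label{E:C1}
C_1=\sup_{g\in\cF_d,\ \|f\|=1}\|\nabla g\|^{-\alpha}
\iint\frac{|fg|(x)\,|fg|(y)}{|x-y|^\alpha}\,dx\,dy .
\end{equation}
Let $\tau=\alpha/d$ and $m=2/(1-\tau)$. By the sharp Hardy--Littlewood--Sobolev inequality
\cite{L83} and H\"older's inequality, the double integral is at most
\[
C_{\rm HLS}\|fg\|_{L^{2/(2-\tau)}}^2\le C_{\rm HLS}\|g\|_{L^m}^2,\qquad
C_{\rm HLS}=\pi^{\alpha/2}\frac{\Gamma((d-\alpha)/2)}{\Gamma(d-\alpha/2)}
\Big(\frac{\Gamma(d/2)}{\Gamma(d)}\Big)^{\tau-1}.
\]

We estimate $\|g\|_{L^m}$ by Nasibov's method \cite{N90}. Let $\hat g$ be the unitary
Fourier transform of $g$. The sharp Hausdorff--Young inequality \cite{Be75} and H\"older's
inequality give
\[
\|g\|_{L^m}^2\le C_{\rm HY}\|\hat g\|_{L^{2/(1+\tau)}}^2
\le C_{\rm HY}\,J^\tau\big(1+\|\nabla g\|^2\big),
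\]
where
\[
C_{\rm HY}=\pi^{-\alpha}\Big[\frac{(1-\tau)^{1-\tau}}{(1+\tau)^{1+\tau}}\Big]^{d/2},
\qquad J=\int_{\R^d}\frac{d\xi}{(1+|\xi|^2)^{1/\tau}} .
\]
Optimizing over dilations of $g$, we conclude that
\begin{equation}\label{E:C1up}
C_1\le C_{\rm HLS}\,C_{\rm HY}\,J^\tau\,(\alpha/2)^{-\alpha/2}(1-\alpha/2)^{-1+\alpha/2}.
\end{equation}
Below, $\gamma_{\rm E}=0.577\ldots$ is Euler's constant.

\medskip
\noindent\emph{Case 1: $d=2$.} Here $\tau\le1/2$, $C_{\rm HLS}=\pi^\tau/(1-\tau)$ and
$J=\pi\tau/(1-\tau)$. So \eqref{E:C1up} becomes $C_1\le(1-\tau^2)^{-1-\tau}$. With
\eqref{E:C0low},
\[
\log\kappa\le\log\frac{2^\tau(1-\tau^2)^{-1-\tau}}{\Gamma(1-\tau)}
=(\log2-\gamma_{\rm E})\,\tau
+\sum_{n\ge2}\Big(\frac1{\lfloor n/2\rfloor}-\frac{\zeta(n)}n\Big)\tau^n .
\]
All the coefficients are positive, since $\zeta(n)<2$. The bound is therefore largest at
$\tau=1/2$, which gives
\[
\kappa\le\Big(\frac{128}{27\pi}\Big)^{1/2}<1.23 .
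\]

\noindent\emph{Case 2: $d=3$.} For $\alpha=1$ we have $C_{\rm HLS}=\frac43(16/\pi)^{1/3}$,
$C_{\rm HY}=3/(8\pi)$ and $J=\pi^2/4$. Hence $C_1\le(2/\pi)^{2/3}$. Since $\int|fg|\le1$,
H\"older's inequality in \eqref{E:C1} extends this to $C_1\le(2/\pi)^{2\alpha/3}$ for all
$\alpha\le1$. The convexity of $\log\Gamma$ gives
$\Gamma((3-\alpha)/2)\ge e^{-\gamma_{\rm E}(1-\alpha)/2}$. By \eqref{E:C0low},
\[
\kappa\le\frac{\sqrt\pi}2\,\Big[\sqrt3\,(2/\pi)^{2/3}\Big]^\alpha
\big[e^{\gamma_{\rm E}/2}\big]^{1-\alpha}.
\]
Both brackets are less than $1.34$, so $\kappa<1.19$.
\end{proof}

\end{document}
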